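\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Singular Levi-flat foliations with arbitrary Levi foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex hypersurfaces contained in the leaves of a singular real analytic Levi-flat foliation $\F$ form a foliation $\LL$, which need not be holomorphic. Fern\'andez-P\'erez, Mol and Rosas classified the germs for which it is. We remove this hypothesis. Every germ at $(\C^n,0)$ is defined by the real part of a closed meromorphic $1$-form, or is a pull-back from the plane by the solution of an equation $\zeta=f(z,\bar\zeta)$, or is induced by a holomorphic foliation on $(\C^n,0)\times\Pe^1$. If $\LL$ is not holomorphic and its singular set contains no complex hypersurface, we reduce the last case to two geometric models. One of them may have neither first integrals nor a closed defining form. We also classify all real algebraic Levi-flat foliations on projective manifolds.
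\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a singular real analytic foliation of real codimension one on an open subset of $\C^n$, $n\geq2$. At a regular point, its tangent space contains exactly one complex hyperplane. When this field of hyperplanes is integrable, $\F$ is called \emph{Levi-flat}, and the resulting foliation $\LL$ by complex hypersurfaces is its \emph{Levi foliation}. The leaves of $\LL$ depend only real analytically on the transverse parameters, so $\LL$ is in general not holomorphic. The simplest example is the foliation $\LL_\R$ of $\C^2\setminus\R^2$ by the lines
\[ z_2=az_1+b,\qquad a,b\in\R .\]
Here $a=\im z_2/\im z_1$ and $b=\re z_2-a\re z_1$. Every non-zero real polynomial $1$-form in $(a,b)$ defines a Levi-flat foliation with Levi foliation $\LL_\R$.

Cerveau and Sad \cite{CS} studied germs of Levi-flat foliations up to CR-equivalence, comparing them with their linear parts. Fern\'andez-P\'erez, Mol and Rosas \cite[Th.~2]{FMR1} classified them under the assumption that $\LL$ is holomorphic: either $\F$ is defined by the real part of a closed meromorphic $1$-form, or $\LL$ has a meromorphic first integral. They later proved that a real analytic foliation of $\Pe^n$ by complex hypersurfaces has a rational first integral if its leaves are algebraic and its singular set has real dimension at most $2n-4$ \cite{FMR2}. Non-holomorphic foliations of surfaces by complex curves were studied, away from their singularities, by Thom \cite{Th}. He showed that in the real analytic case the leaves belong to a holomorphic two-parameter family, and examined the examples that come, like $\LL_\R$, from projective structures.

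Our aim is to classify singular Levi-flat foliations with no assumption on $\LL$. A \emph{real meromorphic} function is a quotient of complex valued real analytic germs. If $\F$ is induced by the real $1$-form $\omega$, we say that it is \emph{defined} by each non-zero real meromorphic multiple of $\omega$. The main result is the following:

\begin{maintheorem}\label{thm1}
A germ $\F$ of singular real analytic foliation of codimension one at $(\C^n,0)$, $n\geq 2$, is Levi-flat if and only if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\F$ is defined by $\re\tau$, where $\tau$ is a closed meromorphic $1$-form.
\item There is $f\in\C\{z,t\}$, with $f(0,t)\equiv0$ and $f(z,0)\not\equiv0$, such that $\F$ is the pull-back of a singular real analytic foliation at $(\C,0)$ by the germ $\zeta:(\C^n,0)\to(\C,0)$ that solves
\[ \zeta=f(z,\bar\zeta). \]
\item There are a real meromorphic function $\lambda$ with $\partial\lambda\neq0$ and holomorphic $1$-forms $\sigma_0,\dots,\sigma_d$, not all zero, such that
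\[ \partial\lambda\wedge(\sigma_0+\bar\lambda\sigma_1+\dots+\bar\lambda^d\sigma_d)=0, \]
and $\F$ is defined by a form $d\bar\lambda+\sum_jR_j(z,\bar\lambda)\,dz_j$, where the $R_j(z,t)$ are rational in $t$ with meromorphic coefficients.
\end{enumerate}
\end{maintheorem}

In case (c), the section $z\mapsto(z,\bar\lambda)$ induces $\F$ from a holomorphic foliation on $(\C^n,0)\times\Pe^1$. If $\LL$ is holomorphic, freezing the variable $\bar z$ in $\zeta$ or $\lambda$ gives a meromorphic first integral, and we recover the dichotomy of \cite{FMR1}. The proof, completed in Sect.~\ref{sec-local}, shares with that article the use of complexification, but does not rely on its results. We determine the field of real meromorphic functions that are holomorphic along the leaves of $\LL$. It turns out to have one of three forms, which correspond to (a), (b) and (c). The tools, developed in Sect.~\ref{sec-param}, are versions with parameters of the factorization theorems of Mattei--Moussu \cite{MM} and Cerveau--Mattei \cite{CM}.

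Our second result describes the geometry of case (c). It involves the Levi-flat foliations of \emph{geodesic type}, defined in Example \ref{ex-geo}. They are curved versions of the example above, in which the real lines are replaced by the geodesics of a real analytic projective structure.

\begin{maintheorem}\label{thm2}
Let $\F$ be a germ of Levi-flat foliation at $(\C^n,0)$. Suppose that $\LL$ is not holomorphic and that $\sing(\LL)$ contains no germ of complex hypersurface. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\F$ is as in Theorem \ref{thm1}(b).
\item $\F$ is the pull-back of an algebraic foliation on a real algebraic surface by a real meromorphic map of rank two, constant on the leaves of $\LL$.
\item $\F$ is the pull-back of a foliation of geodesic type by a holomorphic germ $(\C^n,0)\to(\C^2,0)$.
\end{enumerate}
Moreover, there is a foliation of geodesic type that is not defined by any closed real meromorphic $1$-form and whose Levi foliation has no non-constant real meromorphic first integral.
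\end{maintheorem}

The last assertion shows that the alternative ``closed form or first integral'' fails for non-holomorphic $\LL$, even if real meromorphic objects are allowed. Since $\sing(\LL)\subset\sing(\F)$, the hypothesis on the singular set holds, for instance, at isolated singularities of $\F$. Without it Theorem \ref{thm1} still applies, but we do not claim that the list (i)--(iii) is complete. Theorem \ref{thm2} is proved in Sect.~\ref{sec-geo}, by constructing the leaf space of the complexification of $\LL$.

Finally, Sect.~\ref{sec-global} treats real algebraic Levi-flat foliations on an arbitrary projective manifold. No extra hypothesis is needed there: the Levi foliation is either holomorphic or a rational pull-back of $\LL_\R$. The resulting classification, Theorem \ref{thm3}, extends \cite[Th.~3]{FMR1}, which deals with holomorphic $\LL$ on $\Pe^n$.

\section{Complexification and leafwise holomorphic functions}\label{sec-prelim}

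\subsection{Notation}
Let $\OO=\C\{z,w\}$, where $z,w\in\C^n$, and let $\M$ be its field of fractions. The germs that depend only on $z$, or only on $w$, form subfields $\M_z$ and $\M_w$. Setting $w=\bar z$ identifies $\M$ with the field of real meromorphic functions, and $\partial,\bar\partial$ with the partial differentials $d_z,d_w$. Complex conjugation becomes the \emph{mirror} operator $h^*(z,w)=\overline{h(\bar w,\bar z)}$, which also acts on forms and on analytic sets. A mirror invariant holomorphic foliation $\{\theta=0\}$ is the complexification of a real analytic one, since it is defined by $\theta+\theta^*$ or by $i(\theta-\theta^*)$.

Germs are represented on small polydiscs, and \emph{general} means ``outside a set of measure zero''. Coprime germs stay coprime at nearby points. In particular, an irreducible germ $G$ divides every germ that vanishes on an open subset of $\{G=0\}$ with the origin in its closure.

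\subsection{Three fields}
Let $\F$ be induced by an integrable $1$-form $\omega=\omega^*$. Write $\omega=\phi\alpha+\phi^*\beta$, where
\[ \alpha=\sum_j a_j\,dz_j,\qquad \beta=\alpha^*=\sum_j b_j\,dw_j \]
and $a_1,\dots,a_n\in\OO$ are coprime. We may suppose $a_n\neq0$. For $i<n$ put
\[ X_i=\partial_{z_i}-\frac{a_i}{a_n}\partial_{z_n},\qquad Y_i=\partial_{w_i}-\frac{b_i}{b_n}\partial_{w_n}, \]
and consider the fields
\[ A=\{h\in\M:\ d_zh\wedge\alpha=0\},\qquad B=A^*,\qquad E=A\cap B. \]
Thus $A\supset\M_w$ is the common kernel of the $X_i$, and $B\supset\M_z$ is that of the $Y_i$.

The brackets of these vector fields involve only $\partial_{z_n}$ and $\partial_{w_n}$. Hence $\F$ is Levi-flat if and only if all of them commute. Assume that this is so. They then span a foliation $\LL_\C$ of codimension two, the complexification of $\LL$, whose field of first integrals is $E$. The elements of $B$ are the functions that are holomorphic along the leaves of $\LL$. We put $\sing(\LL)=\{z:\alpha(z,\bar z)=0\}$. Commutativity gives
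\begin{equation}\label{eq-comm}
a_i/a_n\in B,\qquad b_i/b_n\in A,\qquad Y_iA\subset A .
\end{equation}
The foliation $\LL$ is holomorphic exactly when all $b_i/b_n$ lie in $\M_w$. Near a general point, a leaf of $\LL_\C$ is a graph on which $z_n$ does not depend on $w_1,\dots,w_{n-1}$ and $w_n$ does not depend on $z_1,\dots,z_{n-1}$. So \emph{the local leaves of $\LL_\C$ are products} $L\times L'$ of hypersurfaces.

\begin{lem}\label{lem-descent}
If $\lambda\in A\setminus\M_w$, then $\F$ is defined by a form $d\lambda+\sum r_j\,dw_j$ with $r_j\in A$. If $s,t\in E$ and $ds\wedge dt\neq0$, then $\F$ is defined by $dt$ or by $ds+r\,dt$ with $r\in E$.
\end{lem}
\begin{proof}
As $d_z\lambda$ is a non-zero multiple of $\alpha$, some multiple of $\omega$ is written $\omega'=d\lambda+\sum r_jdw_j$ with $r_j\in\M$. This form is integrable and annihilates $X_i$. Its Lie derivative $\sum_j(X_ir_j)dw_j$ is therefore a multiple of $\omega'$, and must vanish. In the second situation $\omega$ is a combination of $ds$ and $dt$, and we argue in the same way with both $X_i$ and $Y_i$.
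\end{proof}

\begin{lem}\label{lem-closed}
If $A=\M_w$, then $\F$ is defined by $\re\tau$ for a closed meromorphic $1$-form $\tau$.
\end{lem}
\begin{proof}
By \eqref{eq-comm}, $\sigma=\alpha/a_n$ depends only on $z$. Let $u\in\M$ be such that $u\sigma+\sigma^*$ defines $\F$. The terms of the integrability condition with exactly one $dw_j$ give $d_z(u\sigma)=0$. Differentiating in $w_j$, we find $u^{-1}\partial_{w_j}u\in A=\M_w$. Hence $u=u_1(z)u_2(w)$. The form $\tau=u_1\sigma$ is closed, and $\F$ is defined by $\tau+\tau'$, where $\tau'=\sigma^*/u_2$ involves only $w$.

Since $\omega=\omega^*$, we have $\tau'^*+\tau^*=c(\tau+\tau')$ for some $c\in\M$. From $\tau'^*=c\tau$ and $\tau^*=c\tau'$ we see that $c$ is a constant of modulus one. Then $\sqrt c\,(\tau+\tau')=2\re(\sqrt c\,\tau)$.
\end{proof}

\section{First integrals depending on parameters}\label{sec-param}

Let $P(x,p)$ be a holomorphic germ at the origin of $\C^n\times\C^k$, with $P(0,0)=0$ and $P(x,0)\not\equiv0$. After a linear change in $x$, it is a unit times a Weierstrass polynomial $W$ in $x_n$. The Taylor coefficients of $W$ with respect to $x$ are functions of $p$, which we call the \emph{Weierstrass coefficients} of $P$. The constant one, $W(0,p)$, is a unit multiple of $P(0,p)$.

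\begin{lem}\label{lem-W}
A holomorphic vector field $V$ in the variables $p$ with $VP\in(P)$ annihilates the Weierstrass coefficients of $P$.
\end{lem}
\begin{proof}
$VW$ is a multiple of $W$, and is a polynomial in $x_n$ of smaller degree.
\end{proof}

In the rest of this section $w\in\C^m$ is merely a parameter. Fix $q\in\M$ with $d_zq\neq0$, and let $A=\{h\in\M: d_zh\wedge d_zq=0\}$. For $h=h_1/h_2$ in lowest terms, put
\[ [h]=h_1(x,w)h_2(z,w)-h_2(x,w)h_1(z,w)\in\C\{x,z,w\}. \]
The germ $[q]$ vanishes to order one along the diagonal $x=z$. So exactly one of its irreducible factors, say $G$, vanishes there. Exchanging $x$ and $z$ multiplies $G$ by a unit. Near a general point of the diagonal, $G=0$ means that $x$ and $z$ lie on the same local level of $q(\cdot,w)$. Consequently:
\begin{itemize}
\item $G$ divides $[h]$ for every $h\in A$;
\item $VG\in(G)$ for every holomorphic $V=\sum v_j(z,w)\partial_{z_j}$ with $Vq=0$.
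\end{itemize}
We shall read off the structure of $A$ from $G$. A related use of analytic families of invariant curves appears in Brunella's paper \cite{Br}.

\begin{prop}\label{prop-hol}
Suppose that $G(x,0,0)\not\equiv0$, and let $\zeta(z,w)$ be the constant Weierstrass coefficient of $G$. Then $\zeta(0,w)\equiv0$ and $\zeta(z,0)\not\equiv0$. The elements of $A$, respectively of $A\cap\OO$, are the meromorphic, respectively holomorphic, functions of $(\zeta,w)$.
\end{prop}
\begin{proof}
The first assertions hold because $\zeta$ is a unit multiple of $G(0,z,w)$, hence of $G(z,0,w)$. By Lemma \ref{lem-W}, $\zeta\in A$. Thus $\zeta(x,w)-\zeta(z,w)=GG'$ for some $G'$, and setting $z=w=0$ shows that $G'$ is a unit. Therefore
\begin{equation}\label{eq-div}
\zeta(x,w)-\zeta(z,w)\quad\text{divides}\quad[h]\qquad\text{for all }h\in A.
\end{equation}
Given $h\in A$, choose a general line $\ell$ through $0\in\C^n$. The restriction of $(\zeta,w)$ to $\ell\times\C^m$ is finite. The mean $h_0$ of $h$ over its fibers is a meromorphic germ, holomorphic if $h$ is. By \eqref{eq-div}, $h=h_0(\zeta,w)$ at general points, hence everywhere.
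\end{proof}

\begin{prop}\label{prop-rat}
Suppose that either $G(x,0,w)\equiv0$, or $G(x,0,0)\equiv0$ and $G(x,z,0)\not\equiv0$. Then $A=\M_w(\lambda)$ for some $\lambda\in A$.
\end{prop}
\begin{proof}
\emph{Step 1: $A$ is finite over $\M_w(q)$.} There is a curve $\gamma:(\C,0)\to(\C^n,0)$ such that $g(s,t,w)=G(\gamma(s),\gamma(t),w)$ satisfies
\begin{equation}\label{eq-w0}
g(s,t,w_0)\not\equiv0,\qquad g(s,0,w_0)\equiv0
\end{equation}
for general $w_0$ under the first hypothesis, and for $w_0=0$ under the second. Indeed, take a quadratic curve such that $\gamma(1),\gamma(-1)$ are small points with $G(\gamma(1),\gamma(-1),w_0)\neq0$ for one such $w_0$. The function $q(\cdot,w)$ is non-constant on the translate $y+\gamma$ for general $(y,w)$, since otherwise $g\equiv0$.

The fibers of a compact semianalytic family have a bounded number of connected components \cite[Th.~3.14]{BM}. Writing $q=q_1/q_2$, we can thus fix $N$ such that the equation $(q_1-cq_2)(y+\gamma(t),w)=0$ has at most $N$ isolated solutions in a fixed small disc, for all small $(y,w)$ and all $c\in\Pe^1$.

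Let $h\in A$. Choose polydiscs on which $q$ and $h$ are everywhere in lowest terms and $G$ divides $[q]$ and $[h]$. Within them, choose $w_0$ as in \eqref{eq-w0} and small radii $r<r'$ such that $g(s,\cdot,w_0)\not\equiv0$ for $r\leq|s|\leq r'$. Each of these functions vanishes at $t=0$. By Rouch\'e's theorem, for $(y,w)$ near $(0,w_0)$ and $r\leq|s|\leq r'$ there is $t$ with
\[ |t|<r,\qquad G(y+\gamma(s),y+\gamma(t),w)=0 .\]
For general such $(y,w)$, the curve $(y+\gamma,w)$ avoids the indeterminacy sets of $q$ and $h$, which have codimension two. The non-constant holomorphic map $\varphi(t)=(q,h)(y+\gamma(t),w)$ to $\Pe^1\times\Pe^1$ then satisfies
\[ \varphi(\{|t|<r'\})=\varphi(\{|t|\leq r\}). \]
This set is compact. Near each of its points, it is the union of the image germs of $\varphi$ at the finitely many preimages in $|t|\leq r$. By Chow's theorem it is an algebraic curve. It is irreducible, and has degree at most $N$ over the first factor. Near a general point of $y+\gamma$, the function $h(\cdot,w)$ is a function of $q(\cdot,w)$. Hence $(q,h)(\cdot,w)$ satisfies the equation of this curve identically.

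It follows that, for some $k$, the functions $q^ih^j$ with $0\leq i\leq k$ and $0\leq j\leq N$ are linearly dependent in $z$ for a set of values of $w$ of positive measure. Clear the denominators and form the matrix of their Taylor coefficients in $z$. Its maximal minors are holomorphic in $w$, so they vanish identically. Thus the $q^ih^j$ are linearly dependent over $\M_w$. As $q$ is transcendental over $\M_w$, the degree of $h$ over $\M_w(q)$ is at most $N$. The primitive element theorem gives $[A:\M_w(q)]\leq N$.

\smallskip
\emph{Step 2: $A$ is rational.} Being the kernel of $d_z$, the field $\M_w$ is algebraically closed in $A$. Suppose that the function field $A/\M_w$ has a regular differential $\theta=u\,dq\neq0$. Let $\pi\in\OO$ be irreducible and not associate to an element of $\C\{w\}$. The $\pi$-adic valuation is trivial on $\M_w$, so it is trivial on $A$ or defines a place of $A/\M_w$. In both cases $\theta=u_1\,du_2$, where $u_1,u_2\in A$ have no pole along $\pi$. Hence $e\,u\,d_zq$ is holomorphic for some non-zero $e\in\C\{w\}$. This form is $d_z$-closed, so it equals $d_zh$ with $h\in\OO$. Then $h\in A$ and $dh=e\theta$. This is impossible, since a non-constant element of a function field has a pole, and so does its differential.

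Thus $A$ has genus zero, and is the function field of a conic $e_1u_1^2+e_2u_2^2=1$ with $e_1,e_2\in\M_w$. Giving $z$ a general constant value in $u_1,u_2\in A$ produces a point of this conic over $\M_w$. So the conic is a projective line.
\end{proof}

\section{Germs of Levi-flat foliations}\label{sec-local}

We return to a Levi-flat germ $\F$, with the notation of Section \ref{sec-prelim}. The two preceding propositions leave out the case $G(x,z,0)\equiv0\not\equiv G(x,0,w)$. The next lemma will exclude it by means of the mirror symmetry.

We call $H\in\C\{x,z,w\}$ \emph{invariant} if $(b_i\partial_{w_j}-b_j\partial_{w_i})H\in(H)$ for all $i,j$. In that case, whenever $H(x,z,\cdot)\not\equiv0$, the form $\beta(z,\cdot)$ restricts to zero on the hypersurface $H(x,z,\cdot)=0$.

\begin{lem}\label{lem-sep}
Let $H$ be invariant.
\begin{enumerate}[label=(\arabic*)]
\item Let $z_0$ be a small point such that $\beta(z_0,\cdot)$ is non-zero and has a non-constant holomorphic first integral at $w=0$. If $H(x,z_0,0)\equiv0$, then all the functions $H(x,z_0,\cdot)$ vanish on a common germ of hypersurface at $w=0$.
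\item Suppose that $H$ has no irreducible factor in $\OO$ and that, for general $w_0$, the form $\alpha(\cdot,w_0)$ has a non-constant holomorphic first integral at $z=0$. Then $H(x,z,0)\not\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An irreducible germ of hypersurface on which $\beta(z_0,\cdot)$ restricts to zero lies in the zero set of this form or in the level of the first integral through $0$. So there are finitely many such germs, and every $H(x,z_0,\cdot)$ vanishes on one of them. Vanishing on a given one is an analytic condition on $x$. One of these conditions therefore holds for all $x$.

(2) By mirroring, a general $z_0$ is as in (1). The set $\{(z,w):H(\cdot,z,w)\equiv0\}$ has codimension at least two, and so does its fiber over a general $z_0$. By (1), $H(x,z_0,0)\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\F$ be Levi-flat. If $A=\M_w$, Lemma \ref{lem-closed} gives (a). Otherwise choose $q\in A\setminus\M_w$. Then $A$ is the field of Section \ref{sec-param}, and we have the germ $G$. Near a general point of the diagonal, $G=0$ means that $x\in L$, where $L\times L'$ is the local leaf of $\LL_\C$ through $(z,w)$. Hence $VG\in(G)$ for every holomorphic vector field $V$ tangent to $\LL_\C$. In particular $G$ is invariant.

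\smallskip
\noindent\underline{Case 1}: $G(x,0,0)\not\equiv0$. Take $\zeta$ as in Proposition \ref{prop-hol}. By Lemma \ref{lem-W}, $\zeta\in B$. The mirror of the proposition gives $\zeta=f(z,\zeta^*)$ with $f$ holomorphic. Setting $z=0$ we get $f(0,t)\equiv0$, and setting $w=0$ we get $f(z,0)=\zeta(z,0)\not\equiv0$.

The pair $(\zeta,\zeta^*)$ is the unique small solution of
\[ \zeta=f(z,\zeta^*),\qquad \zeta^*=\bar f(w,\zeta), \]
where $\bar f$ has the conjugate coefficients. So the fibers of $(\zeta,\zeta^*)$ are products, and this map is finite on a product of two general lines. By \eqref{eq-div} and its mirror, each $r\in E$ is constant on the general fibers. Taking means as before, $r$ is a meromorphic function of $(\zeta,\zeta^*)$. By Lemma \ref{lem-descent}, the complexification of $\F$ is the pull-back by $(\zeta,\zeta^*)$ of a foliation at $(\C^2,0)$. The latter is mirror invariant because $\omega=\omega^*$. This is (b).

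\smallskip
\noindent\underline{Case 2}: $G(x,0,0)\equiv0$. We claim that Proposition \ref{prop-rat} applies. Suppose $G(x,0,w)\not\equiv0$ and let $w_0$ be general. By Lemma \ref{lem-W}, the constant Weierstrass coefficient of $G(x,z,w_0)$ is a holomorphic first integral of $\alpha(\cdot,w_0)$ at $z=0$. It is non-constant, being a unit multiple of $G(z,0,w_0)$. Lemma \ref{lem-sep}(2) gives $G(x,z,0)\not\equiv0$, as claimed.

Thus $A=\M_w(\lambda)$ and $B=\M_z(\lambda^*)$. The form $d_z\lambda$ is a non-zero multiple of $\alpha$, which by \eqref{eq-comm} is proportional to $\sum_j(\lambda^*)^j\sigma_j$ for some holomorphic forms $\sigma_j$ in $z$. The mirror of the first form in Lemma \ref{lem-descent} completes (c).

\smallskip
Conversely, in cases (a) and (b) the leaves of $\F$ are foliated by complex hypersurfaces, namely the leaves of $\tau$ and the levels $\{f(z,\bar c)=c\}$ of $\zeta$. In case (c), $\beta$ is proportional to $d_w\lambda^*$, so $\lambda^*\in B$ and $\lambda\in A$. The latter gives $[X_i,X_j]=0$. Since $\lambda^*$ is transcendental over $\M_z$, the form $\sum(\lambda^*)^j\sigma_j$ is a non-zero multiple of $\alpha$. Hence $a_i/a_n\in B$, which together with its mirror gives $[X_i,Y_j]=0$. So $\F$ is Levi-flat.
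\end{proof}

In Case 2 we normalize the $\sigma_j$ so that $\sigma_d\neq0$ and the coefficients of $\sum c^j\sigma_j$ are coprime in $\C\{z\}[c]$. A generator of $A$ is unique up to $\mathrm{PGL}_2(\M_w)$, so $d$ is an invariant of $\LL$. It vanishes exactly when $\LL$ is holomorphic.

\begin{example}
Every value $d\geq1$ occurs. At $(\C^2,0)$, solve $\chi=z_2\bar z_1^d+z_1\bar\chi^d$ by the implicit function theorem, and put $\lambda=\chi/(z_1\bar z_1^d)$. Then
\[ \lambda=z_2/z_1+z_1^{d^2}\bar\lambda^d .\]
The levels of $\lambda$ are complex curves, so those of $\re\lambda$ form a Levi-flat foliation. Its form $\alpha$ is proportional to $\partial(z_2/z_1)+\bar\lambda^d\,\partial(z_1^{d^2})$. For general $w$, the levels of $\lambda(\cdot,w)$ all pass through $z=0$, which excludes Case 1. They are smooth there, so $\lambda$ has degree one as a function of a generator of $A$.
\end{example}

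\section{Levi-flat foliations of geodesic type}\label{sec-geo}

We first describe the model that appears in Theorem \ref{thm2}(iii).

\begin{example}\label{ex-geo}
Let $(S,K)$ be a germ of smooth complex surface along a curve $K\simeq\Pe^1$ with $K^2=1$, and let $\iota$ be an antiholomorphic involution of this germ. By Kodaira's theorem \cite{Ko}, the deformations of $K$ in $S$ form a universal family $K_y$, $y\in(\C^2,0)$, whose tangent space is $H^0(K,\OO(1))$. We choose the coordinates so that $\iota(K_y)=K_{\bar y}$.

For $y\neq y'$, the curves $K_y$ and $K_{y'}$ meet at a single point $\Phi_0(y,y')$. Locally, $K_y$ is a graph $\xi=\ell_y(t)+O(|y|^2)$, where $\ell_y$ is the section of $\OO(1)$ given by $y$. For $y'=y+\epsilon v$, the intersection is given by $\ell_v(t)+O(|y|+|\epsilon|)=0$. Hence $\Phi_0$ becomes a holomorphic submersion after blowing up the diagonal, and maps the fiber over the origin isomorphically onto $K$.

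The levels of $y\mapsto\Phi_0(y,\bar y)$ lie in the complex curves $\{y:s\in K_y\}$ with $\iota(s)=s$. So this map pulls back each $\iota$-invariant singular holomorphic foliation $\G$ on $(S,K)$ to a Levi-flat germ at $(\C^2,0)$. These are the foliations of \emph{geodesic type}. The curves $\{y:s\in K_y\}$ are the geodesics of a projective structure \cite{Hi}, and a line in $\Pe^2$ gives $\LL_\R$. For the projective structure of a Riemannian metric, $\LL$ is the familiar foliation of a Grauert tube \cite{LS}.
\end{example}

Neighborhoods of curves without meromorphic functions were constructed in \cite{FL}, and with a prescribed number of foliations in \cite{FR}. We need one with $K^2=1$, a real structure and a foliation. As in Suzuki's example \cite{Su}, the obstruction to first integrals will be a transcendental involution.

\begin{prop}\label{prop-ex}
There is a foliation of geodesic type with $E=\C$ that is not defined by any closed real meromorphic $1$-form.
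\end{prop}
\begin{proof}
Let $g(x)=\Gamma(1+x)-1$. By H\"older's theorem \cite{Ho}, $g$ and its derivatives are algebraically independent. Let $(p,u)$ be coordinates on $(\C,0)\times\Pe^1$, and define local coordinates $(v,t)$ at $(0,0)$ by
\[ u=v+g(v^2),\qquad t=p+e^u-1 .\]
The map $(v^2,t)$ embeds a small disc of the curve $p=0$ in $\C^2$, and is a local biholomorphism at the points $u\neq0$ of this disc. Use it to glue a neighborhood of the embedded disc to a neighborhood of the complement of a smaller disc in $\{0\}\times\Pe^1$. We obtain a germ $(S,K)$ and a map $\pi:(\C,0)\times\Pe^1\to S$ that is invariant, near $(0,0)$, under $\jmath(v,t)=(-v,t)$. The formulas have real coefficients, so conjugation induces an involution $\iota$. The vector field $\partial_p=\partial_t$ descends to $S$. Its normal component along $K$ has a single zero, which is simple, so $K^2=1$. Let $\G$ be the foliation that it generates.

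\emph{Claim.} Let $k\ni u$ be a field of meromorphic germs at $(0,0)$. Suppose that $k$ is stable under a meromorphic vector field $\delta$ such that $\delta u\neq0$ and $\delta(h\circ\jmath)=(\delta h)\circ\jmath$ for $h\in k$. Then $k$ has infinite transcendence degree over $\C$.

Indeed, the field generated by $k$ and $k\circ\jmath$ is stable under $\delta$. It contains $v=(u-u\circ\jmath)/2$ and $g(v^2)=(u+u\circ\jmath)/2$. As $\delta v\neq0$, it contains every $g^{(i)}(v^2)$, which proves the claim. Taking $\delta=\phi^{-1}\partial_u$, we conclude that
\begin{equation}\label{eq-noform}
\text{no form $\phi\,du\neq0$ with $\phi\in\C(u,e^u)$ is invariant under $\jmath$.}
\end{equation}

By the properties of $\Phi_0$, first integrals of $\LL_\C$ and closed forms defining $\F$ descend to $(S,K)$. We pull them back by $\pi$. They become rational in $u$ and invariant under $\jmath$. A closed defining form becomes $\phi(u)du$ with $\phi$ rational, which contradicts \eqref{eq-noform}.

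Let $h(p,u)$ come from a non-constant first integral. Its partial derivatives $h_p$ and $h_{pp}$ also come from $S$. If $h_p=0$, then $dh$ contradicts \eqref{eq-noform}. If $h_p\neq0$ and $dh\wedge dh_p=0$, then $h_u/h_p\in\C(u)$, and
\[ dt-dh/h_p=(e^u-h_u/h_p)\,du \]
contradicts \eqref{eq-noform}. Suppose finally that $dh\wedge dh_p\neq0$. Since $K^2>0$, the meromorphic functions on $(S,K)$ form a field of transcendence degree at most two \cite{An}. So $h,h_p,h_{pp}$ are algebraically dependent, and for each general constant $c$ the function $h(p,c)$ satisfies an algebraic differential equation. By interpolation, the coefficients of $h$ as a rational function of $u$ are rational in finitely many such functions. Hence $u$, these coefficients and their derivatives generate a field $k$ of finite transcendence degree, stable under $\partial_p$ and $\partial_u$. The two vector fields dual to $dh,dh_p$ preserve $k$ and commute with $\jmath$, and one of them does not annihilate $u$. This contradicts the claim.
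\end{proof}

For the rest of this section, suppose that $\LL$ is not holomorphic and that we are in Case 2 of Section \ref{sec-local}. Thus $A=\M_w(\lambda)$ and $d\geq1$. Put $\beta_c=\sum c^j\sigma_j^*$. By \eqref{eq-comm}, $b_i/b_n=q_i(w,\lambda)$ and $Y_i\lambda=\Lambda_i(w,\lambda)$, with $q_i,\Lambda_i\in\M_w(c)$. The commuting vector fields
\[ \tilde Y_i=\partial_{w_i}-q_i(w,c)\partial_{w_n}+\Lambda_i(w,c)\partial_c \]
define a foliation $\K$ of codimension two on $J=(\C^n,0)\times\Pe^1$. Its pull-back by $(w,\lambda)$ is $\LL_\C$, and we identify $E$ with its field of first integrals in $\M_w(c)$.

\begin{lem}\label{lem-trdeg}
The transcendence degree of $E$ over $\C$ is at most two.
\end{lem}
\begin{proof}
We count dimensions, in the manner of Siegel. Let $h_1,h_2,h_3\in E$. Choose $D\neq0$ such that $D$ and the $Dh_i$ lie in $\C\{w\}[c]$, with degrees at most $k$. Fix a general $w_0$. Let $h\neq0$ be a polynomial of degree at most $m$ in the $h_i$. Expand it in powers of $w-w_0$ over $\C(c)$, and let $l$ be its order. By the equations $\tilde Y_ih=0$, the initial form of $h$ is annihilated by $\partial_{w_i}-q_i(w_0,c)\partial_{w_n}$. So it equals
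\[ r(c)\,\big(\beta_c(w_0)\cdot(w-w_0)\big)^l,\qquad r\in\C(c). \]
Its product with $D(w_0,c)^m$ is a polynomial of degree at most $km$ in $c$. The coefficients of $\beta_c(w_0)$ are coprime polynomials of maximal degree $d\geq1$. By Gauss's lemma, $D(w_0,c)^mr(c)$ is a polynomial of degree at most $km-ld$. Summing over $l$, the functions $h$ span a space of dimension $O(m^2)$. Hence $h_1,h_2,h_3$ are algebraically dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The last assertion is Proposition \ref{prop-ex}. Since $\LL$ is not holomorphic, $A\neq\M_w$. Case 1 of Section \ref{sec-local} gives (i), so we place ourselves in the situation above. Write $\lambda=\lambda_1/\lambda_2$ in lowest terms, and put
\[ P(x,w,c)=\lambda_1(x,w)-c\lambda_2(x,w),\qquad \mu_i(w)=\lambda_i(0,w). \]
Near $c=\infty$ we exchange $\lambda_1$ and $\lambda_2$. The divisor $P=0$ is reduced and is the closure of the graph of $\lambda$, to which the $\tilde Y_i$ are tangent. So $VP\in(P)$ for each local holomorphic vector field $V$ tangent to $\K$. By Lemma \ref{lem-W}, the Weierstrass coefficients of $P$ are local first integrals of $\K$.

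\smallskip
\noindent\underline{First alternative}: $\mu_1\equiv\mu_2\equiv0$. Then $P$ is a non-unit of $\M_w(c)[[x]]$. Its formal Weierstrass coefficients lie in $\M_w(c)$, and they agree with the convergent ones at a general point of $J$. So they belong to $E$. One of them, say $t$, depends on $c$, since $\partial_cP=-\lambda_2$ does not vanish identically on any component of $P=0$.

Suppose that $ds\wedge dt=0$ for all $s\in E$, and put $v_j=-\partial_{w_j}t/\partial_ct$. The fields $\partial_{w_j}+v_j\partial_c$ annihilate all the Weierstrass coefficients, so they are tangent to the graph of $\lambda$. This means that $\partial_{w_j}\lambda=v_j(w,\lambda)$. Then $\partial_{w_j}d_z\lambda$ is proportional to $d_z\lambda$ for all $j$, and $\LL$ is holomorphic, a contradiction.

Thus $E$ contains $s,t$ with $ds\wedge dt\neq0$. As $E^*=E$, we can take them real. By Lemma \ref{lem-descent}, up to exchanging them, $\F$ is defined by $ds+r\,dt$ with $r\in E$, and $r$ is real. By Lemma \ref{lem-trdeg}, the map $(s,t,r)$ takes values in a real algebraic surface. This is (ii).

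\smallskip
\noindent\underline{Second alternative}: $(\mu_1,\mu_2)\not\equiv0$. We prove (iii) in five steps.

\smallskip
\emph{Step 1: normalization of $\lambda$.} Let $H$ be obtained from $[\lambda]$ by removing its irreducible factors in $\C\{w\}$. The Taylor coefficients of $H$ in $x$ span $\M_w\lambda_1+\M_w\lambda_2$ over $\M_w$, and $\lambda_1,\lambda_2$ are coprime. So $H$ has no irreducible factor independent of $x$ and, by symmetry, none independent of $z$. At a general point of $H=0$, therefore, both $(x,w)$ and $(z,w)$ avoid any given hypersurface. There $H$ is a unit multiple of the submersion $\lambda(x,w)-\lambda(z,w)$. The derivative of this function along $Y_i$ vanishes on $H=0$, because $q_i$ and $\Lambda_i$ depend only on $(w,\lambda)$. Hence $H$ is invariant.

For general $w_0$, either $\lambda(\cdot,w_0)$ or its inverse is holomorphic at $z=0$. By Lemma \ref{lem-sep}(2), there are $x_1,x_2$ with $H(x_1,x_2,0)\neq0$. Replace $\lambda_i$ by $H(x_i,z,w)$, which is an $\M_w$-linear change. Evaluating at $x_1$ and $x_2$, we see that now
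\begin{equation}\label{eq-indep}
\lambda_1(\cdot,w),\ \lambda_2(\cdot,w)\quad\text{are linearly independent for every small }w.
\end{equation}
So the change is invertible, the new $\lambda_i$ are coprime, and we can take $H=[\lambda]$ from now on. Also $\lambda_i(0,0)=0$, because $G$ divides $H$ and $G(x,0,0)\equiv0$.

With the $\sigma_j$ attached to the new generator, we have
\begin{equation}\label{eq-beta}
\beta=\text{unit}\cdot\sum_j\lambda_1^j\lambda_2^{d-j}\sigma_j^* .
\end{equation}
To see this, let $\pi$ be an irreducible common factor of the coefficients of the sum. By B\'ezout's identity over $\M_w$, it divides $e\lambda_1^k$ and $e\lambda_2^k$ for some $k$ and some non-zero $e\in\C\{w\}$. So we may take $\pi\in\C\{w\}$. By \eqref{eq-indep}, $\pi$ then divides every $\sigma_j^*$, against our normalization.

\smallskip
\emph{Step 2: $\mu_1$ and $\mu_2$ are coprime.} Since $\LL$ is not holomorphic, the common zeros of the forms $\sigma_j^*\wedge\sigma_k^*$ lie in a hypersurface $N$. Suppose that, for some small $x$, the functions $\lambda_1(x,\cdot)$ and $\lambda_2(x,\cdot)$ are not both zero, but vanish on a piece of hypersurface $Z'$. For general $z$, the function $H(x,z,\cdot)$ is non-zero and vanishes on $Z'$, so $\beta(z,\cdot)$ restricts to zero on $Z'$. By \eqref{eq-indep} and \eqref{eq-beta}, so does every $\sigma_j^*$. In particular $Z'\subset N$.

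Now assume that $\mu_1$ and $\mu_2$ vanish on the mirror $Z^*$ of an irreducible germ of hypersurface $Z$. By the above with $x=0$, every $\sigma_j$ restricts to zero on $Z$. So does every $\alpha(\cdot,w)$, by the mirror of \eqref{eq-beta}. The form $\lambda_2d_z\lambda_1-\lambda_1d_z\lambda_2$ is a holomorphic multiple of $\alpha$. Hence $\lambda_1(\cdot,w)$ and $\lambda_2(\cdot,w)$ are linearly dependent on $Z$, which gives
\[ \lambda_1(x,w)\mu_2(w)=\lambda_2(x,w)\mu_1(w)\qquad\text{for }x\in Z. \]
Near a general point $w_1\in Z^*$ we have $N=Z^*$ and, up to exchanging the indices, $\mu_1/\mu_2$ is holomorphic. Let $x\in Z$ be close to $0$. By Hurwitz's theorem, $\lambda_2(x,\cdot)$ vanishes on a piece of hypersurface near $w_1$, and then so does $\lambda_1(x,\cdot)$. This piece lies in $N$, so it is open in $Z^*$. Thus $\lambda_1=\lambda_2=0$ on the germ $Z\times Z^*$. By \eqref{eq-beta}, $Z\subset\sing(\LL)$, which contradicts the hypothesis.

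We deduce that \emph{no M\"obius transform of $\lambda_0=\lambda(\cdot,0)$ is holomorphic at $0$}. Indeed, $\alpha(\cdot,0)\neq0$ by \eqref{eq-indep}. If the assertion failed, Lemma \ref{lem-sep}(1) would apply with $z_0=0$, and all the $H(x,0,\cdot)$ would vanish on a common hypersurface. By \eqref{eq-indep}, so would $\mu_1$ and $\mu_2$.

\smallskip
\emph{Step 3: local first integrals of $\K$.} Fix $(0,c_0)\in J$ and consider the Weierstrass coefficients of $P$ there. The constant one is
\[ \xi=\text{unit}\cdot(\mu_1-c\mu_2). \]
Some other one, $t$, has $\partial_ct(0,c_0)\neq0$. Otherwise $P(x,0,c_0)$ would divide $\lambda_2(x,0)$, and $1/(\lambda_0-c_0)$ would be holomorphic. Subtract a constant so that $t(0,c_0)=0$. We claim that \emph{the holomorphic, respectively meromorphic, first integrals of $\K$ at $(0,c_0)$ are the holomorphic, respectively meromorphic, functions of $(t,\xi)$}.

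In the coordinates $(w,t)$, the first integrals are the solutions of $d_wh\wedge d_w\xi=0$. We have $\xi(0,t)\equiv0$. Also $\xi(w,0)\not\equiv0$, since $\mu_1/\mu_2$ is not holomorphic. So Proposition \ref{prop-hol} applies to $q=\xi$, with variables $w$ and parameter $t$. It gives a generator $\zeta$, and we can write $\xi=\zeta^m\,\Xi(\zeta,t)$ with $m\geq1$ and $\Xi(0,t)\not\equiv0$.

Every local component of $\{\xi=0\}$ meets $\{\mu_2=0\}$ in dimension at least $n-1$. It therefore contains a component of $\{\mu_1=\mu_2=0\}\times\Pe^1$, which has dimension $n-1$, and hence it contains the axis $w=0$. But $\Xi(\zeta,t)$ does not vanish identically on this axis. So $\Xi$ is a unit. Since $\mu_1-c\mu_2$ is reduced, $m=1$, and the claim follows. The same proof applies to $(t,\xi)$ at the nearby points $(0,c)$, and to first integrals that depend on further parameters.

\smallskip
\emph{Step 4: the leaf space.} By Step 3, the charts $(t,\xi)$ differ by local biholomorphisms. They glue to a germ of smooth surface $(S,K)$ and a holomorphic map $\Psi:J\to S$, which sends $\{0\}\times\Pe^1$ isomorphically onto $K=\{\xi=0\}$. The divisor $\Psi^*K=\{\mu_1=c\mu_2\}$ has degree one on $\{0\}\times\Pe^1$. Hence $K^2=1$.

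By Kodaira's theorem, $\Psi(\{w\}\times\Pe^1)=K_{F'(w)}$ for a holomorphic germ $F'$. By Step 3, the Weierstrass polynomials of $P$ are holomorphic in $(x,t,\xi)$. They define a divisor $I\subset(\C^n,0)\times S$ that cuts out the reduced curve $K$ on $x=0$. So its fibers are the curves $K_{F(x)}$, for a holomorphic germ $F:(\C^n,0)\to(\C^2,0)$.

The meromorphic map $\Phi(z,w)=\Psi(w,\lambda(z,w))$ has rank two and is constant on the leaves of $\LL_\C$. Its value lies on $K_{F'(w)}$, and also on $K_{F(z)}$, because $P(z,w,\lambda(z,w))=0$. Thus
\begin{equation}\label{eq-Phi}
\Phi(z,w)=\Phi_0(F(z),F'(w)).
\end{equation}
By Lemma \ref{lem-descent}, the complexification of $\F$ comes from a foliation on $J$ that contains $\K$. By the second part of its proof and Step 3, the latter is $\Psi^*\G$ for a foliation $\G$ on $(S,K)$.

\smallskip
\emph{Step 5: the real structure.} Trivialize the $\Pe^1$-bundle $I\to(\C^n,0)$, and let $\hat\Psi:(\C^n,0)\times\Pe^1\to S$ be its projection to $S$. Then $\Phi=\hat\Psi(z,\kappa)$ with $\kappa\in B$.

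At a general point, $\Phi$ pulls back a conormal vector of $K_{F'(w)}$ to a non-zero multiple of $\beta$. This pull-back is the normal component of $d_w\Psi$, a section of $\OO(1)$, evaluated at $c=\lambda$. Hence $d=1$, and some $a_i/a_n$ generates $B$ over $\M_z$. The same argument with $K_{F(z)}$ gives $a_i/a_n\in\M_z(\kappa)$. So $\kappa$ generates $B$, and $\kappa=T(\lambda^*)$ with $T\in\mathrm{PGL}_2(\M_z)$.

Both $\lambda^*$ and $\kappa$ are holomorphic near $(0,w)$ for general $w$. Both are non-constant on $z=0$: there $\lambda^*$ is the mirror of $\lambda_0$, and $\kappa$ is the point $\Psi(w,\mu_1/\mu_2)$ of $K$, while $\mu_1/\mu_2$ takes every value arbitrarily near $0$. Evaluating at three general points $w$ shows that $T\in\mathrm{PGL}_2(\C\{z\})$. Changing the trivialization, we may assume $\kappa=\lambda^*$. Then
\[ \Phi(\bar w,\bar z)=\hat\Psi\big(\bar w,\overline{\lambda(z,w)}\big). \]
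It follows that the antiholomorphic map $(w,c)\mapsto\hat\Psi(\bar w,\bar c)$ is constant on the leaves of $\K$. By Step 3 it equals $\iota\circ\Psi$, for an antiholomorphic germ $\iota:(S,K)\to(S,K)$. We obtain $\Phi(\bar w,\bar z)=\iota(\Phi(z,w))$. Therefore $\iota$ is an involution, it preserves $\G$, and it sends $K_{F'(w)}$ to $K_{F(\bar w)}$. In the coordinates of Example \ref{ex-geo} this says that $F'=F^*$, and \eqref{eq-Phi} gives (iii).
\end{proof}

\section{The global case: projective manifolds}\label{sec-global}

Let $M$ be a connected projective manifold of dimension $n\geq2$, and let $M^*$ be its conjugate. A \emph{real algebraic} foliation of codimension one on $M$ is given by an integrable rational $1$-form $\omega=\omega^*$ on $M\times M^*$. For $M=\Pe^n$ this includes the foliations of \cite[Sect.~6]{FMR1}. Section \ref{sec-prelim} applies with $\M,\M_z,\M_w$ replaced by the fields of rational functions on $M\times M^*$, $M$ and $M^*$, using a transcendence basis as coordinates. We regard $\LL_\R$ as the foliation of $\Pe^2\setminus\Pe^2(\R)$ by the lines with real coefficients.

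\begin{prop}\label{prop-global}
If the Levi foliation $\LL$ of a real algebraic Levi-flat foliation on $M$ is not holomorphic, it is the pull-back of $\LL_\R$ by a dominant rational map $F:M\dashrightarrow\Pe^2$. The field $E$ consists of the rational functions of the cross product $F(z)\times F^*(w)\in\Pe^2$.
\end{prop}
\begin{proof}
Take $q\in A\setminus\M_w$. In the local leaf $L\times L'$ of $\LL_\C$ through a general point $(z,w)$, the factors are open in levels of $q(\cdot,w)$ and $q^*(z,\cdot)$. So the general leaf is algebraic. Hence there is a rational map $\Phi:M\times M^*\dashrightarrow S$ onto a smooth projective surface with $\C(S)=E$, whose general fibers are the leaf closures $L_s\times L'_s$ (see \cite{GM}). We choose the model $S$ so that the mirror induces an antiholomorphic involution $\iota$ of $S$.

For general $z$ and $w$, let $C_z$ and $D_w=\iota(C_{\bar w})$ be the closures of $\Phi(z,M^*)$ and $\Phi(M,w)$. They are irreducible curves. Let $C$ and $D$ be their numerical classes. Blowing up a base point of the family $C_z$ lowers $C^2$, which remains non-negative. So, after finitely many $\iota$-invariant blow-ups, neither family has base points.

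There is a Zariski open set $S^\circ\neq\emptyset$ on which $s\in C_z$ means $z\in L_s$, and $s\in D_w$ means $w\in L'_s$. For general $z$ the set $C_z\setminus S^\circ$ is finite, and a general $D_w$ avoids it. Thus, for general $(z,w)$, a point $s\in C_z\cap D_w$ satisfies $(z,w)\in L_s\times L'_s$, that is, $s=\Phi(z,w)$. The intersection there is transversal, since $\Phi$ is a submersion at $(z,w)$. We conclude that
\[ C\cdot D=1 .\]

Infinitely many curves $C_z$ pass through a general $s$. Otherwise the non-constant rational map $z\mapsto C_z$ would be constant on the hypersurfaces $L_s$, and $\LL$ would be holomorphic. Hence $C^2=D^2\geq1$. Now $(C+D)^2>0$ and $(C+D)\cdot(C-D)=0$, while $(C-D)^2=2C^2-2\geq0$. The Hodge index theorem gives $C=D$ and $C^2=1$.

The curves $C_z$ through a general $s$ therefore meet only at $s$, and transversally. After blowing up $s$, they are the fibers of a morphism to a curve. The exceptional line is a section, and so is a general $C_{z'}$. Thus $C_{z'}$ is a smooth rational curve of self-intersection one. It follows that $S$ is rational and that $|C_{z'}|$ defines a birational morphism $S\to\Pe^2$ \cite[V.4.3]{BHPV}. Numerical and linear equivalence agree on $S$, so this linear system contains all $C_z$ and $D_w$. Hence $\iota$ descends to $\Pe^2$, where it is the usual conjugation in suitable coordinates.

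Let $F(z)$ be the coefficients of the line $C_z$. Then $F^*(w)$ are those of $D_w$, and $\Phi=F(z)\times F^*(w)$. The map $F$ is dominant, since infinitely many lines $C_z$ pass through a general point. The real levels of $\Phi(z,\bar z)$ are the preimages under $F$ of the real lines.
\end{proof}

Suppose now that $\LL$ is holomorphic. If $A=\M_w$, Lemma \ref{lem-closed} gives a closed rational form. Otherwise, freezing $w$ in an element of $A\setminus\M_w$ gives a rational first integral of $\LL$. By Stein factorization, $\LL$ is then given by a rational map $\rho$ from $M$ to a curve $\Sigma$, with irreducible general fibers. The general fibers of $(\rho,\rho^*)$ are irreducible too, so $E=\C(\Sigma\times\Sigma^*)$. In this case, as in that of Proposition \ref{prop-global}, Lemma \ref{lem-descent} shows that $\F$ descends to the surface with function field $E$. We have proved:

\begin{maintheorem}\label{thm3}
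Let $\F$ be a real algebraic Levi-flat foliation on a connected projective manifold $M$ of dimension at least two. Then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\F$ is defined by $\re\tau$, where $\tau$ is a closed rational $1$-form on $M$.
\item $\F$ is the pull-back of a real algebraic foliation on a compact Riemann surface $\Sigma$ by a rational map $M\dashrightarrow\Sigma$.
\item There is a dominant rational map $[f_0:f_1:f_2]:M\dashrightarrow\Pe^2$ such that $\F$ is the pull-back of an algebraic foliation on $\Pe^2(\R)$ by
\[ \big[\im(f_1\bar f_2):\im(f_2\bar f_0):\im(f_0\bar f_1)\big]. \]
\end{enumerate}
\end{maintheorem}

Conversely, all these foliations are Levi-flat. The Levi foliation is holomorphic in cases (a) and (b). In case (c) it is a dominant pull-back of $\LL_\R$, so it is never holomorphic.

\end{document}
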